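\documentclass[10pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Positivity of the temperature for the Navier-Stokes-Fourier system by a moving threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, free of iteration, of the theorem of Baer and Vasseur that the temperature of a compressible heat-conducting fluid is bounded away from zero at positive times. We let the truncation level in the local entropy inequality move in time. The truncated entropy then satisfies a single sublinear differential inequality, and an explicit barrier forces it to vanish. The argument also gives the rate $\theta\geq\exp(-Kt^{-2/3})$.
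\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb{R}^3$ be a smooth bounded domain, occupied by a fluid of density $\rho$, velocity $u$ and temperature $\theta$. The Navier-Stokes-Fourier system in $(0,T)\times\Omega$ reads
\begin{align}\label{nsf}
\left\{\begin{array}{rl}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p&=\dv\mathbb{S},\\
\partial_t(\rho s)+\dv(\rho su)-\dv(\kappa\nabla\theta/\theta)&=\sigma,
\end{array}\right.
\end{align}
with $u=0$ and $\nabla\theta\cdot n=0$ on $\partial\Omega$. Here $p$ is the pressure, $\mathbb{S}$ the viscous stress, $s$ the entropy, $\kappa$ the heat conductivity and $\sigma$ the entropy production. The initial density and temperature are $\rho_0$ and $\theta_0$, and the total mass $M=\int_\Omega\rho_0\,dx$ is positive.\footnote{These are also the conventions of \cite{BV}. Although the theorem there says ``bounded open set'', that paper works in a smooth bounded domain, as its Sobolev inequality requires, and its last step uses $M>0$. Our only use of the geometry of $\Omega$ is the Sobolev-Poincar\'e inequality.}

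Mellet and Vasseur \cite{MV} bounded $\theta$ from below when the pressure is affine in $\theta$. Baer and Vasseur \cite{BV} treated a class of monoatomic gases, for weak solutions obeying a local entropy inequality. Both proofs use De Giorgi's iteration \cite{DG}, as does the related work of Wang and Zuo \cite{WZ}. Feireisl \cite{F} used a comparison principle to construct weak solutions with positive temperature, but under different constitutive laws and for initial and boundary temperatures already bounded away from zero. The recent H\"older estimates of \cite{CMPY} take a lower bound on $\theta$ as a hypothesis.

Our purpose is to give a simpler proof of the main result of \cite{BV}.

\begin{theorem}\label{main}
Assume the constitutive relations of Section \ref{sec:const}. Let $(\rho,u,\theta)$ be a weak solution of \eqref{nsf} with $u\in L^2(0,T;H^1_0(\Omega))$, $\rho\in L^\infty(0,T;L^\omega(\Omega))$ for some $\omega>3$, and
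\begin{align*}
H_0:=\int_\Omega\rho_0\max\{\log(1/\theta_0),0\}\,dx<\infty.
\end{align*}
Suppose that for each $\Theta>0$ the local entropy inequality \eqref{lei} holds for a.e. $0<t_1<t_2<T$, and also for $t_1=0$ and a.e. $t_2$. Then there is $K>0$ such that, for every $\tau\in(0,T]$,
\begin{align*}
\theta\geq\exp(-K\tau^{-2/3})\quad\textrm{a.e. in }(\tau,T)\times\Omega.
\end{align*}
\end{theorem}

The constant $K$ depends only on $\Omega$, $T$, $\omega$, $M$, $H_0$, $\lVert\rho\rVert_{L^\infty L^\omega}$ and the constants of Section \ref{sec:const}; we call these the \emph{data}. The rate in $\tau$, which is not stated in \cite{BV}, is a by-product, and we do not claim that it is optimal.

Let $E(t,k)$ be the entropy deficit of the fluid colder than $e^{-k}$. The proof in \cite{BV} uses sequences of levels and times, two Tchebyshev and interpolation estimates with five auxiliary exponents, and a superlinear recursion. We instead raise the level continuously, at a speed $\lambda(t)$. This creates a negative term, half of which controls the cooling due to expansion. The other half combines with heat conduction, through one application of H\"older's inequality, to give
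\begin{align}\label{ode}
y'\leq C\lambda^{2-\omega}-c\lambda^{3/5}y^{4/5},\qquad y(t)=E\Big(t,k+\int_0^t\lambda\Big).
\end{align}
If $\lambda$ is a large multiple of $(t_*-t)^{-4/(\omega+1)}$, then $y$ must vanish at time $t_*$. The level stays finite because this speed is integrable, which is the case exactly when $\omega>3$.

Several ingredients have precedents. The comparison of the entropy with $\log\theta$ comes from \cite{BV}, and Step 1 below is a variant of the Sobolev inequality used in \cite{MV,BV}. Time-dependent levels are used by Kassmann and Weidner \cite{KW} and Ciani and Nakamura \cite{CN} to absorb nonlocal tails within an iteration. Extinction for sublinear differential inequalities with a vanishing source is a standard tool of energy methods \cite{ADS}. Differential inequalities have also replaced iterations elsewhere, as in Tilli's work on elliptic equations \cite{T} and in the time-dependent Lebesgue exponents of Gross and of Davies and Simon \cite{G,DS}. Our contribution is the observation that a level with singular speed produces \eqref{ode}, and so does the work of the whole iteration.

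\begin{center}{\bf Notion of weak solution}\end{center}

As in \cite{BV} and \cite[Section 2.1]{FN}, the continuity equation is understood in the renormalized sense and the other two equations in the sense of distributions. We use only the following parts of that definition: $\rho,\theta\geq0$ are measurable and, for some $q>1$ and a.e. $t$,
\begin{align}\label{weak}
\theta(t,\cdot)\in W^{1,q}(\Omega),\qquad\int_\Omega\rho(t,x)\,dx=M.
\end{align}
Theorem \ref{main} therefore holds with these properties in place of \eqref{nsf}. Like the theorem of \cite{BV}, it makes no assertion about the existence of solutions.

\begin{center}{\bf Outline of the paper}\end{center}

Section \ref{sec:const} lists the constitutive assumptions, Section \ref{sec:lei} puts the local entropy inequality in differential form, and Section \ref{sec:proof} proves the theorem. Apart from elementary real analysis, the only result we quote is the Sobolev-Poincar\'e inequality
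\begin{align}\label{sp}
\lVert v-\bar v\rVert_{L^6(\Omega)}\leq C_\Omega\lVert\nabla v\rVert_{L^2(\Omega)},\qquad v\in H^1(\Omega),
\end{align}
where $\bar v$ is the mean of $v$ over $\Omega$.

\section{Constitutive assumptions}\label{sec:const}

We need only the following consequences of the hypotheses in \cite[Section 2]{BV}. The entropy has the form $s(\rho,\theta)=S(\rho/\theta^{3/2})$, where $S\in C^1(0,\infty)$ and
\begin{align}\label{S}
0<a\leq-\tfrac32ZS'(Z)\leq b\qquad\textrm{for all }Z>0.
\end{align}
The shear viscosity $\mu$, the bulk viscosity $\eta$ and the conductivity $\kappa$ satisfy, for some $k_0\geq0$,
\begin{align}\label{coef}
\mu\geq0,\qquad\kappa\geq\underline\kappa>0,\qquad\eta(\theta)\geq\theta\quad\textrm{for }\theta\leq e^{-k_0}.
\end{align}
Since $\Omega$ is bounded, we may take $\omega<\infty$. The letters $c$ and $C$ denote positive constants depending only on the data.

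\section{The local entropy inequality}\label{sec:lei}

For $\Theta>0$ let $\tilde s_\Theta=s(\rho,\Theta)-s(\rho,\min\{\theta,\Theta\})$, and write $\mathbb{D}u=\nabla u+(\nabla u)^\top$. The inequality assumed in Theorem \ref{main} is
\begin{align}
\nonumber&\Big[\int_\Omega\rho\tilde s_\Theta\,dx\Big]_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_{\{\theta\leq\Theta\}}\frac{\mu|2\mathbb{D}u-\frac23I\dv u|^2+2\eta|\dv u|^2}{2\theta}+\frac{\kappa|\nabla\theta|^2}{\theta^2}\,dxdt\\
&\hspace{1in}\leq-\int_{t_1}^{t_2}\!\!\int_{\{\theta\leq\Theta\}}\rho^2\partial_\rho s(\rho,\Theta)\dv u\,dxdt.\label{lei}
\end{align}
The exceptional times may depend on $\Theta$. Terms with a factor $\rho$ are zero where $\rho=0$. On $\{\theta=0\}$ we give the quotients the value $0$, which is the weakest reading of \eqref{lei}, and $\tilde s_\Theta$ its limiting value $+\infty$.

Put $w=\log(1/\theta)$. For $k\geq k_0$ define
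\begin{align*}
E(t,k)&=\int_\Omega\rho\tilde s_{e^{-k}}\,dx,&m(t,k)&=\int_{\{w\geq k\}}\rho\,dx,\\
D(t,k)&=\int_{\{w\geq k\}}\frac{|\nabla\theta|^2}{\theta^2}\,dx,&F(t,k)&=b^2\int_{\{w\geq k\}}\rho^2\,dx-\underline\kappa D(t,k).
\end{align*}
By \eqref{S}, the derivative of $j\mapsto s(\rho,e^{-j})$ lies in $[-b,-a]$. Integrating it from $k$ to $w$ and using Fubini's theorem, we find
\begin{align}\label{layer}
E(t,k)=\int_k^\infty h(t,j)\,dj\qquad\textrm{with}\qquad am\leq h\leq bm.
\end{align}
In particular $E$ is nonincreasing in $k$. Since $m$ is nonincreasing as well,
\begin{align}\label{compare}
a(k'-k)\,m(t,k')\leq E(t,k)\leq b\int_\Omega\rho\,(w-k)_+\,dx\qquad\textrm{for }k'>k.
\end{align}

\begin{proposition}\label{prop}
Let $B=bH_0+b^2T\lVert\rho\rVert_{L^\infty L^2}^2$. For each $k\geq k_0$ we have $E(\cdot,k)\leq B$ a.e., $\underline\kappa\int_0^TD(t,k)\,dt\leq B$, and $\partial_tE(\cdot,k)\leq F(\cdot,k)$ in $\mathcal{D}'(0,T)$. Moreover,
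\begin{align}\label{diff}
\partial_tE\leq F\quad\textrm{and}\quad\partial_kE\leq-am\qquad\textrm{in }\mathcal{D}'\big((0,T)\times(k_0,\infty)\big).
\end{align}
\end{proposition}

\begin{proof}
Take $\Theta=e^{-k}$. By \eqref{S}, the integrand on the right of \eqref{lei} is at most $b\rho|\dv u|\in L^1$ in absolute value, and $E(0,k)\leq bH_0$ by \eqref{compare}. The case $t_1=0$ thus shows that $E(t,k)$ is finite for a.e. $t$, so that $\rho=0$ a.e. on $\{\theta=0\}$. On $\{0<\theta\leq\Theta\}$, \eqref{coef} gives
\begin{align*}
b\rho|\dv u|\leq\frac{\eta}{\theta}|\dv u|^2+b^2\rho^2.
\end{align*}
Hence \eqref{lei} implies $E(t_2,k)-E(t_1,k)\leq\int_{t_1}^{t_2}F(t,k)\,dt$. With $t_1=0$ this gives the two bounds. With general $t_1$ it says that $E(t,k)-\int_0^tF$ is essentially nonincreasing, that is, $\partial_tE(\cdot,k)\leq F(\cdot,k)$. The bounds are uniform in $k$, so we may integrate in $k$ to obtain the first inequality in \eqref{diff}. The second is contained in \eqref{layer}.
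\end{proof}

\section{The lower bound: proof of Theorem \ref{main}}\label{sec:proof}

We will use the usual comparison principle for ordinary differential inequalities, in a weak form and with a parameter.

\begin{lemma}\label{comp}
Let $Y(t,k)$ and $f(t,k)$ be locally bounded on $(0,t_*)\times(k_1,\infty)$, with $\partial_tY\leq f$ in the sense of distributions. If $f\leq0$ on $\{Y>0\}$, and $Y\leq0$ a.e. on $\{t<\delta\}$ for some $\delta>0$, then $Y\leq0$ a.e.
\end{lemma}

\begin{proof}
The mollified functions satisfy $\partial_t(Y_\varepsilon)_+^2\leq2(Y_\varepsilon)_+f_\varepsilon$. In the limit, $\partial_tY_+^2\leq2Y_+f\leq0$. For any test function $\phi(k)\geq0$, the nonnegative function $t\mapsto\int Y_+^2\phi\,dk$ is therefore essentially nonincreasing. It vanishes for $t<\delta$, hence for a.e. $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $k_1=k_0+2B/(aM)$.

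\medskip\noindent{\bf Step 1}: {\it A Sobolev inequality at high levels.}\medskip

We claim that, for a.e. $t$ and all $k\geq k_1$,
\begin{align}\label{sob}
\lVert(w-k)_+\rVert_{L^6(\Omega)}\leq CD(t,k)^{1/2}.
\end{align}
Assume that $D(t,k)<\infty$. For $n>0$, the truncation $v=\min\{(w-k)_+,n\}$ is a bounded Lipschitz function of $\theta$, so by \eqref{weak} it lies in $H^1(\Omega)$, with $\lVert\nabla v\rVert_{L^2}^2\leq D(t,k)$. Since $E(t,k_0)\leq B$, \eqref{compare} gives $m(t,k)\leq M/2$. Thus $v$ vanishes on a set carrying at least half of the mass, and
\begin{align*}
\frac M2\,\bar v\leq\int_\Omega\rho\,|v-\bar v|\,dx\leq\lVert\rho\rVert_{L^{6/5}}\lVert v-\bar v\rVert_{L^6}.
\end{align*}
Now apply \eqref{sp} and let $n\to\infty$.

\medskip\noindent{\bf Step 2}: {\it Raising the level produces sublinear damping.}\medskip

Let $k\geq k_1$ and $\lambda>0$, and put $G=\frac a2\lambda m+\underline\kappa D$. Young's inequality $b^2\rho^2\leq\frac a2\lambda\rho+C\lambda^{2-\omega}\rho^\omega$, integrated over $\{w\geq k\}$, gives
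\begin{align*}
F-a\lambda m\leq C\lambda^{2-\omega}-G.
\end{align*}
On the other hand, by \eqref{compare}, H\"older's inequality with $\frac34+\frac1{12}+\frac16=1$, and \eqref{sob},
\begin{align*}
\lambda^{3/4}E\leq b\,(\lambda m)^{3/4}\lVert\rho\rVert_{L^3}^{1/4}\lVert(w-k)_+\rVert_{L^6}\leq C(\lambda m)^{3/4}D^{1/2}\leq CG^{5/4}.
\end{align*}
So there are $C_1,c_1>0$, depending only on the data, such that
\begin{align}\label{key}
F-a\lambda m\leq C_1\lambda^{2-\omega}-c_1\lambda^{3/5}E^{4/5}
\end{align}
for a.e. $t$, all $k\geq k_1$ and all $\lambda>0$.

\medskip\noindent{\bf Step 3}: {\it The moving level and the barrier.}\medskip

Let $\gamma=4/(\omega+1)$, so that $\gamma<1$. Fix $t_*\in(0,T)$. For $0\leq t<t_*$, write $r=1-t/t_*$ and define a speed, a displacement and a barrier by
\begin{align*}
\lambda(t)=Lr^{-\gamma},\qquad\ell(t)=\int_0^t\lambda<\frac{Lt_*}{1-\gamma},\qquad\beta(t)=2Br^{5-3\gamma}.
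\end{align*}
Since $\gamma(\omega-2)=4-3\gamma$, each of $\lambda^{2-\omega}$, $\lambda^{3/5}\beta^{4/5}$ and $\beta'$ is a constant multiple of $r^{4-3\gamma}$. Take $L=\Lambda(T/t_*)^{5/3}$, where $\Lambda\geq1$ is fixed so that $c_1\Lambda^{3/5}(2B)^{4/5}\geq C_1+10B/T$. Then $L\geq1$, and
\begin{align}\label{barrier}
C_1\lambda^{2-\omega}-c_1\lambda^{3/5}\beta^{4/5}-\beta'\leq r^{4-3\gamma}\Big(C_1-c_1L^{3/5}(2B)^{4/5}+\frac{10B}{t_*}\Big)\leq0.
\end{align}

On $(0,t_*)\times(k_1,\infty)$ consider
\begin{align*}
Y(t,k)=E(t,k+\ell(t))-\beta(t).
\end{align*}
The change of variables $(t,k)\mapsto(t,k+\ell(t))$ is smooth and preserves measure, so the chain rule holds for distributions. By \eqref{diff} and \eqref{key},
\begin{align*}
\partial_tY\leq(F-a\lambda m)(t,k+\ell(t))-\beta'\leq C_1\lambda^{2-\omega}-c_1\lambda^{3/5}(Y+\beta)^{4/5}-\beta'.
\end{align*}
The right side is locally bounded, and by \eqref{barrier} it is nonpositive where $Y>0$. Also $Y\leq0$ for small $t$, because $E\leq B$ and $\beta(0)=2B$. Lemma \ref{comp} gives $Y\leq0$ a.e.

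With $K=k_1T^{2/3}+\Lambda T^{5/3}/(1-\gamma)$ we have $k_1+\ell(t)<Kt_*^{-2/3}$. As $E$ is nonincreasing in $k$ and $5-3\gamma>2$, it follows that
\begin{align}\label{decay}
E(t,Kt_*^{-2/3})\leq2B(1-t/t_*)^2\qquad\textrm{for a.e. }t\in(0,t_*).
\end{align}

\medskip\noindent{\bf Step 4}: {\it Conclusion.}\medskip

Fix $\tau\in(0,T)$; the case $\tau=T$ is empty. For a.e. $t\in(\tau,T)$, \eqref{decay} holds for all rational $t_*\in(t,T)$, and its left side is at least $E(t,K\tau^{-2/3})$. Letting $t_*\downarrow t$, we get $E(t,K\tau^{-2/3})=0$.

It remains to account for the vacuum, which $E$ does not see. Let $k>K\tau^{-2/3}$, and note that $k>k_1$. For a.e. $t\in(\tau,T)$ we have $E(t,k)=0$ and, by \eqref{compare}, $m(t,k)=0$. Hence $F(t,k)=-\underline\kappa D(t,k)$, and the inequality $0=\partial_tE(\cdot,k)\leq F(\cdot,k)$ of Proposition \ref{prop} forces $D(t,k)=0$ for a.e. $t\in(\tau,T)$. By \eqref{sob}, $w\leq k$ a.e. in $(\tau,T)\times\Omega$. Letting $k\downarrow K\tau^{-2/3}$ proves the theorem.
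\end{proof}

\end{document}
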